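\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Quantum phase estimation algorithms with unknown delays: matching the dynamical phases with faulty single-qubit pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum register keeps evolving during the delays between the operations of an algorithm. Wei and Nori showed that, for uncoupled index qubits of known frequencies, the resulting errors in phase estimation vanish when the delay times are matched to those frequencies. Here the evolution is unknown and may entangle all $q$ qubits of the index and target registers. We construct a fixed sequence of $O(qd^2\ell\log\ell)$ layers of single-qubit pulses, with $d=2^q$ and $\ell=\log(d/\epsilon)$, that cancels a delay to error $\epsilon$ without ancillas or measurements. The pulses may have finite duration and any unknown systematic error that is analytic in their settings. The initial errors need only lie below a threshold of order $1/d$, independent of $\epsilon$. For several qubits, a nearly logarithmic length previously required exact entangling controls; with single-qubit or faulty controls, the power of $\log(1/\epsilon)$ grew with $q$. At fixed $d$ our length is optimal up to a factor $\log\log(1/\epsilon)$, and the power $d^2$ cannot be lowered.
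\end{abstract}

\maketitle

\section{Introduction}

Quantum algorithms are usually written as if each operation followed the previous one immediately. In a real device there is a delay between operations, during which the register evolves under its own Hamiltonian. This produces coherent errors even in a perfectly isolated computer. Wei and Nori \cite{WN} studied these errors in the phase estimation algorithm \cite{Kitaev,Cleve}. They found that the ideal output is recovered if the total delay $\tau_j$ of each index qubit and its level splitting $\Delta_j$ obey the matching condition
\begin{equation}
\Delta_j\tau_j\in 2\pi\mathbb{Z}. \label{WNcond}
\end{equation}
This requires accurately known splittings. It also assumes that the qubits are uncoupled and that the target register does not evolve. Without these assumptions, a delay is an unknown unitary $V$ on $q$ qubits, of dimension $d=2^q$.

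Exact operations on a protected ancillary register can reverse such a unitary \cite{Ancilla}, but here every qubit suffers the delay. Three strategies are known for cancelling $V$ to error $\epsilon$ by acting on the register alone. The first is concatenated decoupling \cite{KL}. Sardharwalla {\it et al.} \cite{SCHL} showed that it needs $O(\log^{2q}(1/\epsilon))$ exact pulses at fixed $q$. For $V$ near the identity, these can be taken to be products of single-qubit Pauli operators. The second strategy is to sweep a phase. For one qubit, this gives the sequences of Genov {\it et al.} \cite{Genov,DSL}, which have length $O(\log(1/\epsilon))$ and tolerate errors that rotate with the phase of the drive. Chen \cite{Chen} recently obtained the length $O(d^2\log(d/\epsilon))$ in any dimension, for $V$ within $O(1/d)$ of the identity, and proved that the dependence on $\epsilon$ is optimal. However, that sweep uses an exact phase shift on one basis state of the whole register, which is a $q$-qubit entangling gate. The third strategy lets faulty controls correct themselves recursively. It was introduced by Bouland and Giurgic\u{a}-Tiron \cite{BGT} for gate compilation (see Ref.~\cite{BSZ} for recent progress on that problem). Chen \cite{Chen} used it to run the sweep with a faulty universal gate library, at a cost of $\log^{O(q)}(1/\epsilon)$ gates per control. Any irreducible set of slightly faulty gates also suffices, by a construction of length polynomial in $1/\epsilon$ \cite{ChenLaws}. Thus, to our knowledge, the exponent in every available bound grows with $q$ once the controls are either local or subject to general errors.

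We show in this paper that controls which are both local and faulty suffice at almost the optimal cost. A fixed sequence of
\begin{equation}
L=O(q\,d^2\,\ell\log\ell),\qquad \ell=\log(d/\epsilon), \label{length}
\end{equation}
layers of single-qubit pulses cancels the delay together with the errors of the pulses themselves. The pulses are varied slowly, so that they permute the unknown eigenstates of the driven register. The permutations are ordered so that every eigenstate collects the same list of dynamical phases. The total phases then match, whatever their values. As in Ref.~\cite{WN}, decoherence is neglected.

Several ingredients are borrowed. The permutation of eigenstates by a closed adiabatic cycle is known as eigenspace anholonomy \cite{Cheon,TM}. Eulerian cycles were introduced into decoupling by Viola and Knill \cite{VK}, who used them to cancel errors at first order. Our adiabatic estimate is a discrete-time version \cite{DKS,Costa} of superadiabatic iteration \cite{Berry,Nenciu}, with a schedule taken from numerical quadrature \cite{TaMo}. The new element is a cycle of single-qubit pulses that flips any chosen bit of the eigenstate label and closes exactly in the presence of pulse errors.

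Section II gives the model, the construction and the lower bounds. Section III treats an example, the phase estimation algorithm, and delays of arbitrary size. Section IV compares the result with earlier schemes and states its limitations.

\section{Phase matching with unknown delays and faulty pulses}

The index and target registers together contain $q$ qubits. We use the operator norm and natural logarithms. Constants in $O(\cdot)$ are absolute unless indicated by a subscript. The error of a unitary $W$ that should act trivially is
\begin{equation}
\rho(W)=\min_{\chi}\|W-e^{i\chi}I\|,
\end{equation}
and it satisfies $\rho(W_1W_2)\le\rho(W_1)+\rho(W_2)$.

Every operation is followed by at least one delay $V$. A {\it pulse} is a layer of simultaneous single-qubit rotations. Its setting $c=(\bm c_1,\dots,\bm c_q)$ consists of vectors in the $xz$ plane with $|\bm c_j|\le2\pi$, and its nominal action is
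\begin{equation}
R(c)=\bigotimes_{j=1}^q\exp(-i\,\bm c_j\cdot\bm\sigma_j/2).
\end{equation}
The choice of plane is immaterial, so resonant pulses of adjustable amplitude and phase are enough.

The device actually applies an unknown unitary $P(c)$, which is the same whenever the setting is the same. We assume that, for each $k$ and with the other vectors real, $P$ extends analytically in $\bm c_k$ to all complex vectors within distance $1$ of the disk $|\bm c_k|\le2\pi$, and that there
\begin{equation}
\|P(c)-R(c)\|\le\delta,\qquad \delta=\frac{1}{12000\,d}. \label{model}
\end{equation}
Numerical constants have not been optimized. On this domain $\|R(c)\|\le e^{1/2}$.

For example, let $P(c)=\exp[-i\sum_j\bm c_j\cdot\bm\sigma_j/2-iA(c)]$, with $A$ analytic and Hermitian for real $c$. The Dyson series gives $\|P-R\|\le e^{1/2}(e^{\|A\|}-1)$. The operator $A(c)$ can contain the free evolution during a pulse of finite length, amplitude errors, tilted axes, crosstalk and nonlinear response. It need not be a sum of single-qubit terms.

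One {\it step} consists of a wait, a pulse and another wait,
\begin{equation}
F(c)=XP(c)X,\qquad \rho(X)\le\delta. \label{step}
\end{equation}
Until Sec.~III\,C the wait is a single delay, $X=V$. In the setting of Ref.~\cite{WN}, this asks only that Eq.~(\ref{WNcond}) hold approximately. Dropping a global phase, we take $\|X-I\|\le\delta$. On the complex domain we then have
\begin{equation}
\|F(c)-R(c)\|\le(1+2e^{1/2})\,\delta\le5\delta. \label{steperr}
\end{equation}
Both $F$ and $R$ have norm at most $2$, so a product of three steps is within $60\delta$ of its nominal value.

The construction has three parts: slow passage along a path, the flip of one bit, and the matching of the phases.

\subsection{Slow passage}

First, we need to transport eigenstates with exponentially small error. Let $r=1/30$, and let $\mathcal D$ be the set of complex $s$ at distance less than $r$ from $[0,1]$. Consider a family
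\begin{equation}
G(s)=S(s)\,[\Lambda(s)+E_0(s)]\,S(s)^{-1},\qquad \Lambda={\rm diag}(\lambda_1,\dots,\lambda_d), \label{family}
\end{equation}
with all factors analytic in $\mathcal D$, and with $G$ and $S$ unitary on $[0,1]$. Suppose that, for some $0<g\le1/4$ and throughout $\mathcal D$,
\begin{equation}
\|S^{\pm1}\|\le2,\quad |\lambda_a|\le2,\quad |\lambda_a-\lambda_b|\ge g\ \ (a\ne b),\quad \|E_0\|\le g/100. \label{hyp}
\end{equation}
The spectrum of $\Lambda+uE_0$, for $0\le u\le1$, lies in the disjoint disks of radius $g/100$ about the $\lambda_a$. By continuity, $G(s)$ has exactly one eigenvalue in each disk. For real $s$, let $|a,s\rangle$ be the corresponding unit eigenvector, and let $e_a$ be the $a$th coordinate vector. The eigenvalue equation shows that the component of $|a,s\rangle$ orthogonal to $S(s)e_a$ has norm at most $(g/100)/(0.99g)=1/99$.

We will prove the following statement. {\it For $0<\epsilon'\le1/2$ there is a schedule $s(t)\in[0,1]$, depending only on $g$ and $\epsilon'$, such that for every $a$ and some phase $\gamma_a$,}
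\begin{equation}
\big\|\,G(s(M-1))\cdots G(s(-M))\,|a,0\rangle-e^{i\gamma_a}|a,1\rangle\big\|\le\epsilon', \label{adiabatic}
\end{equation}
{\it where $M=O(g^{-1}m\log m)$ and $m=O(\log[1/(g\epsilon')])$.}

{\it 1) The schedule.} Let $f(u)=[1+\tanh(\sinh u)]/2$. For $u=u_1+iu_2$ with $|u_2|\le1/2$,
\begin{equation}
|\cosh(\sinh u)|^2=\sinh^2(\sinh u_1\cos u_2)+\cos^2(\cosh u_1\sin u_2)\ge\tfrac14\cosh u_1.
\end{equation}
Indeed, the second term is at least $1/2$ for $|u_1|\le1$, and the first is at least $\frac12\cosh u_1$ for $|u_1|\ge1$. Since $|\cosh u|\le\cosh u_1$, the function $f$ is analytic in this strip and $|f'|\le2$.

For an integer $m\ge\log_2(1/g)$, set
\begin{equation}
w=\frac{16}{g},\quad h=(m+1)w,\quad \Theta=\frac{150h}{r},\quad s(t)=f(t/\Theta),\quad M=m+\lceil\Theta\log(3m^2)\rceil. \label{schedule}
\end{equation}
In the strip $|{\rm Im}\,t|<h$ we have $|s'(t)|\le2/\Theta$, so $s(t)$ stays within $r/2$ of $[0,1]$. Cauchy's estimate gives $\|dS/ds\|\le4/r$ there. In the moving frame the evolution is
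\begin{equation}
Y(t)=S(s(t+1))^{-1}\,G(s(t))\,S(s(t))=\Lambda(s(t))+E(t),
\end{equation}
and throughout the strip
\begin{equation}
\|E(t)\|\le\frac{g}{100}+2\cdot\frac{8}{r\Theta}\cdot3\le\frac{g}{50}.
\end{equation}

{\it 2) An approximate solution.} Fix $a$, and write $e=e_a$ and $Q=I-ee^\dagger$. For a function $\xi(t)$ with values orthogonal to $e$, put $\xi^+(t)=\xi(t+1)$ and define
\begin{eqnarray}
\mu&=&\lambda_a+e^\dagger E(e+\xi),\nonumber\\
\Phi[\xi]&=&(\lambda_a-\Lambda)^{-1}\left\{QE(e+\xi)-[e^\dagger E(e+\xi)]\,\xi^+-\lambda_a(\xi^+-\xi)\right\}. \label{Phi}
\end{eqnarray}
The inverse is taken on the range of $Q$, where its norm is at most $1/g$. Direct substitution gives
\begin{equation}
Y(e+\xi)-\mu\,(e+\xi^+)=(\lambda_a-\Lambda)\,(\Phi[\xi]-\xi). \label{residual}
\end{equation}

Let $\xi_0=0$ and $\xi_{j+1}=\Phi[\xi_j]$. These functions are analytic in the strip. Let $\|\cdot\|_j$ denote the supremum over $|{\rm Im}\,t|<h-jw$. We claim that
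\begin{equation}
D_j\equiv\|\xi_{j+1}-\xi_j\|_j\le\frac{2^{-j}}{50},\qquad \|\xi_{j+1}\|_j\le\frac1{25},\qquad j=0,\dots,m. \label{contract}
\end{equation}
The second bound follows by summing the first. The case $j=0$ follows from $\|E\|\le g/50$. For the induction step, compare $\Phi[\xi_j]$ with $\Phi[\xi_{j-1}]$. The first term in the braces of Eq.~(\ref{Phi}) changes by at most $gD_{j-1}/50$, and the second by at most $3gD_{j-1}/50$. By Cauchy's estimate, the derivative of $\xi_j-\xi_{j-1}$ is at most $D_{j-1}/w$ on the narrower strip. Integrating from $t$ to $t+1$, the third term changes by at most $2D_{j-1}/w=gD_{j-1}/8$. Hence $D_j\le(4/50+1/8)D_{j-1}\le D_{j-1}/2$, which proves Eq.~(\ref{contract}).

For $\xi=\xi_m$ and real $t$, the right side of Eq.~(\ref{residual}) therefore has norm at most $2^{-m}$. The vector $S(s(t))[e+\xi_m(t)]$ has norm at least one; let $\psi(t)$ be its normalization. Because $G$ is unitary, $G(s(t))\psi(t)$ is within $2^{1-m}$ of $\psi(t+1)$ times a phase. Adding these errors gives, for some $\gamma$,
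\begin{equation}
\big\|G(s(M-1))\cdots G(s(-M))\,\psi(-M)-e^{i\gamma}\psi(M)\big\|\le4M\,2^{-m}. \label{bulk}
\end{equation}

{\it 3) The end points.} Run the same iteration with the schedule frozen at $s=0$. It gives constant vectors $\bar\xi_j$ that also obey Eq.~(\ref{contract}). By Eq.~(\ref{residual}), $S(0)(e+\bar\xi_m)$ is an approximate eigenvector of $G(0)$, with residual at most $2^{-m}$ and approximate eigenvalue within $g/25$ of $\lambda_a(0)$. The eigenvalues of $G(0)$ in the other disks are at least $g/2$ away from this value. Since $G(0)$ is unitary, the component of this vector orthogonal to $|a,0\rangle$ is at most $2^{1-m}/g$.

Now $\xi_m(-M)$ depends only on $s(t)$ for $-M\le t\le-M+m$. There,
\begin{equation}
0\le s(t)\le\exp[-2\sinh(|t|/\Theta)]\le e^{-2m^2}.
\end{equation}
By Cauchy's estimate, $S$, $\Lambda$ and $E$ differ from their frozen values by $O(e^{-2m^2})$ at the points needed. Within the bounds already established, expression (\ref{Phi}) is Lipschitz in the values of $\Lambda$, $E$, $\xi$ and $\xi^+$, with constant $O(g^{-2})$. After $m$ iterations, using $g^{-2}\le4^m$, we obtain
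\begin{equation}
\|\xi_m(-M)-\bar\xi_m\|\le(Cg^{-2})^me^{-2m^2}\le\left[C\,(4/e^2)^m\right]^m\le2^{-m}.
\end{equation}
Here $C$ is an absolute constant, and the last inequality holds once $m$ exceeds an absolute constant.

Thus $\psi(-M)$ equals $|a,0\rangle$ up to a phase and an error $O(2^{-m}/g)$. Since $1-s(t)=s(-t)$, the same argument relates $\psi(M)$ to $|a,1\rangle$. With Eq.~(\ref{bulk}), the total error is $O(g^{-1}2^{-m}m\log m)$. This is below $\epsilon'$ for some $m=O(\log[1/(g\epsilon')])$, and Eq.~(\ref{adiabatic}) follows.

\subsection{Flipping one bit of the eigenstate label}

Second, we construct a closed cycle of settings that permutes the eigenstates. The reference setting is
\begin{equation}
\bm c_j=\Omega_j\hat{\bm z},\qquad \Omega_j=2^{j-1}\eta,\qquad \eta=\frac{\pi}{2d}.
\end{equation}
Thus $\Omega_j\le\pi/4$ and $\sum_j\Omega_j<\pi/2$. Denote the corresponding nominal and actual steps by $R_0$ and $F_0$. For a bit string $x$, identified with the integer $\sum_j2^{j-1}x_j$, the operator $R_0$ has eigenvalue $e^{i\eta x}$ on $|x\rangle$, apart from a common phase.

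Fix a qubit $k$, and keep all other qubits at their reference settings. Write
\begin{equation}
\Omega=\Omega_k,\qquad b_\pm=\tfrac32\Omega\pm\pi,\qquad \bm u(s)=\hat{\bm z}\cos\pi s+\hat{\bm x}\sin\pi s.
\end{equation}
Let $(\theta_1,\theta_2,\theta_3)$ denote a block of three steps in which $\bm c_k$ takes the values $\theta_1\hat{\bm z}$, $\theta_2\hat{\bm z}$ and $\theta_3\hat{\bm z}$. The cycle starts at $(\Omega,\Omega,\Omega)$, which is the block $F_0^3$. It has seven stages, each parametrized by $s\in[0,1]$:
\begin{equation}
\begin{array}{c|l|l}
\ \text{stage}\ &\ \text{path}&\ \text{end point}\\ \hline
1&\ \text{linear in the three angles}&\ (-2\pi,\,b_+,\,b_+)\\
2&\ \bm c_k=-2\pi\bm u(s)\ \text{in the first step}&\ (2\pi,\,b_+,\,b_+)\\
3&\ \text{linear in the three angles}&\ \text{all angles}\ \Omega+4\pi/3\\
4&\ \bm c_k=\alpha(s)\bm u(s)\ \text{in every step}&\ \text{all angles}\ \Omega-4\pi/3\\
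5&\ \text{linear in the three angles}&\ (-2\pi,\,b_-,\,b_-)\\
6&\ \bm c_k=-2\pi\bm u(s)\ \text{in the first step}\ &\ (2\pi,\,b_-,\,b_-)\\
7&\ \text{linear in the three angles}&\ (\Omega,\,\Omega,\,\Omega)
\end{array} \label{cycle}
\end{equation}
Here $\alpha(s)=4\pi/3+(1-2s)\Omega$. In stage 4, $G(s)$ is a {\it single} step. In the other stages it is the block of {\it three} steps. The cycle returns to the same settings, and not merely to the same nominal rotation, so it closes whatever the pulse errors are.

All the real settings satisfy $|\bm c_k|\le2\pi$. In $\mathcal D$ we have $|d\bm c_k/ds|\le25<1/r$, so the complex settings lie in the domain of Eq.~(\ref{model}). We now verify Eq.~(\ref{hyp}) with
\begin{equation}
g=\frac1{2d},\qquad\text{for which}\qquad 60\delta=\frac{g}{100}.
\end{equation}

In stages 1, 3, 5 and 7, the sum of the three angles is constant and equals $3\Omega$ modulo $4\pi$. In stages 2 and 6, the first nominal rotation of qubit $k$ is $-I$ for every complex $s$, and the other two angles add up to $3\Omega\pm2\pi$. In all six stages the nominal block is therefore exactly $R_0^3$. We take $S=I$ and $\Lambda=R_0^3$, so that $\|E_0\|\le60\delta$. The eigenphases $3\eta x$ are separated on the circle by at least $3\eta$, since the gap between the last and the first is $\pi/2+3\eta$. The eigenvalues are thus separated by at least $2\sin(\eta/2)\ge1/d$.

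In stage 4 we take $S(s)=\exp(-i\pi s\sigma_k^y/2)$, and let $\Lambda(s)$ be $R_0$ with $\Omega_k$ replaced by $\alpha(s)$. Then $\|S^{\pm1}\|\le2$, and Eq.~(\ref{steperr}) gives $\|E_0\|\le20\delta$. Consider two eigenphases of $\Lambda(s)$ for real $s$. If they have the same $x_k$, they differ by a nonzero multiple of $\eta$ smaller than $\pi/2$ in magnitude, and the eigenvalues are at least $1/d$ apart. If they have different $x_k$, they differ by $4\pi/3+\theta$ with $|\theta|\le\sum_j\Omega_j<\pi/2$, and the eigenvalues are at least $2\sin(\pi/12)>1/2$ apart. Moving $s$ into $\mathcal D$ multiplies each eigenvalue by a factor within $0.03$ of unity, which depends only on $x_k$. Hence $|\lambda_a|\le2$ and all separations remain above $g$.

We run each stage with the schedule (\ref{schedule}). It remains to join the stages. At each junction the two operators $G$ are either identical, or are $F(c)$ and $F(c)^3$ for one setting $c$. Both have simple spectrum, so {\it they have exactly the same eigenvectors}, although these are unknown. This is what allows us to use the gap of the three-step block in six stages and that of the single step in stage 4.

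At a junction, every eigenvector lies close to a unique basis state $|x\rangle$, by the bound $1/99$ of Sec.~II\,A. We use $x$ as its label. The stages with $S=I$ preserve the label. Stage 4 flips its $k$th bit, because $S(0)=I$ and $S(1)=-i\sigma_k^y$.

Let $|\widetilde x\rangle$ be the orthonormal eigenvectors of $F_0^3$, which do not depend on $k$. Let $x^{(k)}$ be $x$ with its $k$th bit flipped. Applying Eq.~(\ref{adiabatic}) seven times, we find that the evolution $\Xi_k$ over the whole cycle satisfies
\begin{equation}
\Big\|\,\Xi_k|\widetilde x\rangle-e^{i\gamma_k(x)}\,|\widetilde{x^{(k)}}\rangle\Big\|\le7\epsilon'. \label{flip}
\end{equation}
The cycle has $(6\cdot3+1)\,2M=38M$ steps. The phases $\gamma_k(x)$ depend on the delay and on the pulse errors, and need not be small. They are, however, the same each time the cycle is run.

\subsection{Matching the phases}

Third, we order the flips. Consider the directed graph on bit strings with an edge from $x$ to $x^{(k)}$ for every pair $(x,k)$. It is connected, and each vertex has $q$ incoming and $q$ outgoing edges. It therefore has a closed walk from $x=0$ that uses each of its $qd$ edges once. Let $k_1,\dots,k_{qd}$ be the bits flipped along this walk, and define
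\begin{equation}
W_\epsilon[X]=\Xi_{k_{qd}}\cdots\Xi_{k_2}\Xi_{k_1}.
\end{equation}
Starting the same list of flips from another string $y$ translates the walk by $y$, under bitwise addition. The translated walk again uses every edge once. Hence each $|\widetilde y\rangle$ returns to itself, up to an error $7qd\epsilon'$, with the total phase
\begin{equation}
\Gamma(y)=\sum_{k=1}^q\sum_{x}\gamma_k(x)\equiv\Gamma,\qquad\text{independent of }y. \label{match}
\end{equation}
Equation~(\ref{match}) replaces the matching condition (\ref{WNcond}). It holds identically, so nothing has to be tuned.

The vectors $|\widetilde y\rangle$ form an orthonormal basis, and so $\|W_\epsilon[X]-e^{i\Gamma}I\|\le7qd^{3/2}\epsilon'$. We choose $\epsilon'=\epsilon/(7qd^{3/2})$. Then $m=O(\ell)$ and $M=O(d\,\ell\log\ell)$, and the number of steps is $L=38qdM$. We have proved our main result:

{\it For every $q\ge1$ and $0<\epsilon\le1/2$ there is an explicit list of $L=O(qd^2\ell\log\ell)$ settings $c^{(1)},\dots,c^{(L)}$, depending only on $q$ and $\epsilon$, such that}
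\begin{equation}
W_\epsilon[X]=\big[XP(c^{(L)})X\big]\cdots\big[XP(c^{(1)})X\big]\quad\text{\it satisfies}\quad\rho(W_\epsilon[X])\le\epsilon \label{main}
\end{equation}
{\it for every unitary $X$ with $\rho(X)\le\delta$ and every analytic family of pulses obeying Eq.~(\ref{model}).}

\subsection{Lower bounds on the length}

Any sequence with the property (\ref{main}) must also work when the pulses are exact. Chen \cite[Theorem 1(a)]{Chen} proved that, even with arbitrary exact controls, inverting every unitary in a fixed small ball about the identity without ancillas takes $\Omega(\log(1/\epsilon))$ uses of that unitary. Deleting the first delay of our sequence gives such an inverse. At fixed $d$, Eq.~(\ref{length}) is thus optimal up to a factor $O(\log\log(1/\epsilon))$.

The power $d^2$ is also necessary. We give a quantitative form of the standard rank argument (cf.\ Ref.~\cite{WRJB}). Consider a sequence with exact pulses and $1\le L'<d^2$ delays, with error at most $\epsilon$ whenever $\rho(V)\le\delta$. For $V=e^{-i\theta H}$ with $\|H\|=1$, its evolution obeys
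\begin{equation}
\big\|W(0)^\dagger W(\theta)-I+i\theta\,\mathcal T(H)\big\|\le\tfrac12(L'\theta)^2,\qquad \mathcal T(H)=\sum_{j=1}^{L'}B_jHB_j^\dagger, \label{first}
\end{equation}
where the unitaries $B_j$ are fixed by the pulses. The scalar part of $\mathcal T(H)$ is $\mathcal T_0(H)=(L'/d)\,{\rm tr}(H)\,I$. Since $L'<d^2$, there is a matrix $Z$ with ${\rm tr}\,Z^\dagger Z=1$ and ${\rm tr}\,Z^\dagger B_j=0$ for all $j$. Then
\begin{equation}
\sum_{a,b}\langle a|Z^\dagger\,(\mathcal T_0-\mathcal T)(|a\rangle\langle b|)\,Z|b\rangle=\frac{L'}{d}-\sum_j|{\rm tr}\,Z^\dagger B_j|^2=\frac{L'}{d}.
\end{equation}
Because $\sum_a\|Z|a\rangle\|\le\sqrt d$, some $|a\rangle\langle b|$ has an image under $\mathcal T-\mathcal T_0$ of norm at least $L'/d^2$. This matrix unit is either Hermitian or of the form $(H_1+iH_2)/2$, with $H_1$ and $H_2$ Hermitian of unit norm. Hence, for some admissible $H$, the operator $\mathcal T(H)$ is at least $L'/(2d^2)$ away from every scalar. Equation~(\ref{first}) now gives
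\begin{equation}
\frac{L'\theta}{2d^2}\le2\epsilon+\frac{(L'\theta)^2}{2},\qquad 0\le\theta\le\delta.
\end{equation}
Taking $L'\theta=\delta/d$ yields $\epsilon\ge\delta/(8d^3)$. An error below this value, which is of order $d^{-4}$, therefore requires at least $d^2$ delays. At errors of that order, Eq.~(\ref{length}) is $O(d^2\log^2d\,\log\log d)$.

\section{Example and applications}

We first apply the construction to the smallest instance of phase estimation. We then treat the full algorithm and remove the restriction on the size of the delay.

\subsection{NOT gate eigenvalue with a residual coupling}

Take one index qubit and one target qubit, with $U=\sigma^x$ and the target in the eigenstate $|+\rangle$, as in Ref.~\cite{WN}. Let the free Hamiltonian contain an unknown coupling $J$,
\begin{equation}
H=\Delta\,|1\rangle\langle1|\otimes I+J\,|1\rangle\langle1|\otimes|1\rangle\langle1|,
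\end{equation}
and let a delay $\tau$ occur before and after the controlled-$U$ gate. When the index is $|1\rangle$, each target basis state spends exactly one delay in $|1\rangle$. This branch acquires the phase $-(2\Delta+J)\tau$. Even if Eq.~(\ref{WNcond}) holds exactly, the correct output has probability $(1+\cos J\tau)/2$.

Here $d=4$, $\Omega_1=\pi/8$ and $\Omega_2=\pi/4$. A suitable list of flips is $1,2,1,2,2,1,2,1$, which gives the walk
\begin{equation}
00\to10\to11\to01\to00\to01\to11\to10\to00.
\end{equation}
Each bit is flipped once from each of the four strings. Suppose $\rho(e^{-iH\tau})\le\delta$, and replace both delays by $W_\epsilon$. The amplitude of the wrong output is then at most $2\epsilon$, so the correct output has probability at least $1-4\epsilon^2$. The same settings work if $H$ also contains transverse fields or exchange terms, within the same bound on $\rho$.

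\subsection{Phase estimation algorithm with unknown delays}

Write the algorithm as $K$ gates, taken to be exact as in Ref.~\cite{WN}. With $n$ index qubits and the controlled powers $U^{2^j}$ available, $K=O(n^2)$. This count includes the individual gates of the inverse Fourier transform, so delays inside that transform are covered.

Let the $i$th gate be followed by a delay $V_i$ that can be repeated and satisfies $\rho(V_i)\le\delta$. The sequence $W_{\epsilon/K}[V_i]$ begins and ends with $V_i$, and its pulses are separated by delays. Its first factor can therefore be the delay that already follows the gate, and no two operations are ever applied back to back. By Eq.~(\ref{main}), the corrected circuit is within $\epsilon$ of the ideal one up to a global phase, for every input state. The number of pulses per gate is given by Eq.~(\ref{length}) with $\ell=\log(dK/\epsilon)$.

In particular, the output distribution is within $\epsilon$ of the ideal one in total variation. This includes order finding and quantum counting, where the target starts in a superposition of eigenstates. If the target is an eigenstate with eigenvalue $e^{i\phi}$, and $\phi/2\pi$ has an exact $n$-bit expansion, then
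\begin{equation}
P_{\rm correct}\ge1-\epsilon^2.
\end{equation}

In Kitaev's version of the algorithm \cite{Kitaev}, only the controlled-$U$ gate needs to be exact, because that version tolerates constant errors in preparation and readout (see also Ref.~\cite{KLY}). It uses one index qubit and $2^j$ calls to estimate the probabilities $(1+\cos2^j\phi)/2$ and $(1+\sin2^j\phi)/2$, for $j=0,\dots,n-1$. We correct the delay after each call to error $2^{-n}/50$, so the delays shift each probability by at most $1/50$. Allow a further shift of $1/50$ from preparation and readout, and a sampling error of $1/50$. Each $e^{i2^j\phi}$ is then known to within $0.17$, and its argument to within $\pi/8$.

An estimate of $2^{j+1}\phi$ leaves two candidates for $2^j\phi$, which differ by $\pi$, and the estimate at level $j$ selects the right one. Descending from $j=n-1$ gives $\phi$ to within $\pi/2^{n+2}$. Here $d$ does not grow with $n$, and the overhead is $O_d(n\log n)$ faulty single-qubit pulses per call. The corresponding earlier overheads are $O_d(n^{2q})$ with exact Pauli pulses \cite{SCHL} and $n^{O(q)}$ with a faulty universal library \cite{Chen}.

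\subsection{Delays of arbitrary size}

Now let $V$ be any unitary, while the pulses still obey Eq.~(\ref{model}). This describes short pulses separated by long delays. Following the strategy of Ref.~\cite{SCHL}, we make random attempts to enter the region where the correction works, in such a way that a success is never undone.

Divide the torus of $d$ eigenphases into $N=\lceil2\pi/\delta\rceil^d$ cells of side at most $\delta$. Draw $p'$ and $p''$ independently and uniformly from $\{1,\dots,2N\}$, and put $p=\max(1,|p'-p''|)$. For any unitary $X$, the eigenphase vectors of $X^{p'}$ and $X^{p''}$, in a fixed eigenbasis, fall in the same cell with probability at least $1/N$, by the Cauchy--Schwarz inequality. The event $p'=p''$ has probability $1/(2N)$. Thus $\|X^p-I\|\le\delta$ with probability at least $1/(2N)$.

With independent draws $p_j$, define
\begin{equation}
X_0=V,\qquad X_{j+1}=W_{\epsilon_0}\big[X_j^{\,p_j}\big],\qquad \epsilon_0=\frac{\delta}{2N}.
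\end{equation}
Each $X_j$ is a sequence of pulses and delays that begins and ends with $V$. If $\rho(X_j^{p_j})\le\delta$, then $\rho(X_{j+1})\le\epsilon_0$, and so $\rho(X_{j+1}^{\,p})\le\delta$ for every possible next draw. A success therefore persists.

After $j_*=\lceil2N\log(1/\beta)\rceil$ rounds, $\rho(X_{j_*})\le\delta$ with probability at least $1-\beta$. The length of $X_{j_*}$ is bounded in terms of $d$ and $\beta$ alone. Consequently, {\it for every $V$, the sequence $W_\epsilon[X_{j_*}]$ has error at most $\epsilon$ with probability at least $1-\beta$, and has length $O_{d,\beta}(\ell\log\ell)$.} The prefactor is very large. With exact global controls, Ref.~\cite{Chen} achieves one that is polynomial in $d$ and $1/\beta$.

\section{Conclusion and discussion}

The errors caused by delays in phase estimation can be removed without knowing the free Hamiltonian and without any exact correcting operation. Slowly varied single-qubit pulses carry each eigenstate of the driven register through the same set of transitions. Every state then collects the same total phase, and the only remaining error is the exponentially small failure of adiabatic following.

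The scheme improves on earlier ones in three respects. First, unlike the matching condition of Ref.~\cite{WN}, it covers unknown frequencies, couplings between qubits and the evolution of the target register, at the price of extra pulses. Second, it lowers the number of single-qubit pulse layers from $\log^{2q}(1/\epsilon)$ \cite{SCHL} to $\log(1/\epsilon)\log\log(1/\epsilon)$ for every fixed $q$. Finally, this count holds for faulty pulses, where the bounds of Refs.~\cite{BGT,Chen} have an exponent $O(q)$ and use entangling gates. Our length exceeds that of the sweep with exact global controls \cite{Chen} only by a factor $O(q\log\ell)$, and our threshold has the same order $1/d$.

The result has limitations. The pulse errors must be reproducible and must depend analytically on continuous settings. References \cite{BGT,Chen,ChenLaws} need only a finite set of gates with unrelated errors, and we do not improve their bounds in that model. An additional irregular error of size $\kappa$ per step, such as jitter or rounding, is not corrected and can add up to $L\kappa$. The constants in the proof are large, so the gain is asymptotic. The cost is exponential in $q$, as Sec.~II\,D shows it must be for a general $V$. If the delay and the pulse errors factor over clusters of qubits, the clusters can be treated separately, with $d$ the dimension of one cluster. Whether the factor $\log\ell$ can be removed remains open.

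\end{document}
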